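# The geometric universal property of relative realizability toposes, and the uniqueness problem for triposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stekelenburg proved that regular functors out of a relative realizability category are classified by a regular functor $F$ on the base together with a filter. We extend this theorem to regular base categories and strengthen it to a classification of all geometric morphisms into a relative realizability topos. We then ask when $F$ is redundant. Over $\mathbf{Set}$ it is redundant for all cocomplete domains and all relative realizability domains. Its redundancy for arbitrary domains is independent of set theory. So is the statement that a tripos over $\mathbf{Set}$ is determined by its topos.

## 1. Introduction

We work in Gödel–Bernays set theory with global choice (GBC), which is conservative over ZFC. Categories are locally small and toposes are elementary. "Lex" means finite-limit-preserving, and $PZ$ is the power object of $Z$. Arrows in $\mathrm{Geom}(\mathcal F,\mathcal G)$ are natural transformations between inverse image functors. For a cocomplete topos, $\Delta$ is the constant sheaf functor.

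Let $(A',A)$ be a pair of ordered partial combinatory algebras (an *OPCA pair*) in a category $\mathcal E$. A *model* in a regular category $\mathcal C$ is a regular functor $F:\mathcal E\to\mathcal C$ with a filter $C\le FA$. The category of assemblies $\mathsf{Asm}(A',A)$ and its exact completion $\mathsf{RT}(A',A)$ carry a model $(\nabla,\mathring A)$. Definitions are recalled in §2.

### Previously known results

* Stekelenburg's main theorem [S1] says that $(\nabla,\mathring A)$ is pseudoinitial among models when $\mathcal E$ is a Heyting category. His thesis [S2] extends this to external filters and treats lex functors. Zoethout [Z] develops assemblies for unordered PCAs over regular categories.
* In [S1, §4] the universal property is used to construct some geometric morphisms into $\mathsf{RT}(A',A)$. It is left open there whether every $f:\mathcal E\to\mathsf{RT}(A',A)$ satisfies $f^*\nabla\cong\mathrm{id}$, even for $\mathcal E=\mathbf{Set}$.
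* For functors between realizability categories that come from applicative morphisms, computational density characterizes the existence of a right adjoint [HvO, S2, Z].
* For ordinary PCAs in $\mathbf{Set}$ (unordered, with $A'=A$), Johnstone [J] proved that every geometric morphism between realizability toposes commutes with $\nabla$. He also proved that the only cocomplete subtoposes of such a topos are $\mathbf{Set}$ and the degenerate one.
* Frey and Streicher [FS] leave open whether triposes over $\mathbf{Set}$ with equivalent toposes are equivalent. They trace the case of localic toposes to Hyland, Johnstone and Pitts [HJP, p. 228]. Their counterexamples concern a weaker notion of tripos, without a generic predicate.

### New results

A lex functor $F:\mathcal E\to\mathcal F$ between toposes is **generic** if for each $Z\in\mathcal F$ there is an arrow $t:F\Sigma_Z\to PZ$ such that every arrow $FI\to PZ$ equals $t\circ F\phi$ for some $\phi:I\to\Sigma_Z$. The case $Z=1$ gives a *generic predicate* $T\le F\Sigma$: every subobject of every $FI$ has the form $(F\phi)^{-1}T$.

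A **tripos** is a lex functor $F$ between toposes that has a generic predicate and is such that every object is a subquotient of some $FI$. By Pitts's characterization, these are the constant-objects functors of triposes in the sense of [HJP]; see [FS, §2], where they are called traditional. Two triposes are equivalent when an equivalence of their toposes commutes with these functors up to isomorphism.

Let $\mathrm{Mod}(\mathcal C)$ be the category of models in $\mathcal C$. An arrow $(F,C)\to(F',C')$ is any natural transformation $F\to F'$ carrying $C$ into $C'$. Write $F_C$ for the functor induced by $(F,C)$ in part (1) below. When $\mathcal E$ and $\mathcal C$ are toposes, call $(F,C)$ **dense** if $F$ is generic and, for some generic predicate $T\le F\Sigma$, there is a largest $M\le\nabla\Sigma$ with $F_C(M)\le T$.

**Theorem A.** Let $(A',A)$ be an OPCA pair in a regular category $\mathcal E$.

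1. For every regular $\mathcal C$, the functor $H\mapsto(H\nabla,H\mathring A)$ is an equivalence $\mathrm{Reg}(\mathsf{Asm}(A',A),\mathcal C)\simeq\mathrm{Mod}(\mathcal C)$. For exact $\mathcal C$ the same holds with $\mathsf{RT}(A',A)$.
2. If $\mathcal E$ and $\mathcal F$ are any toposes, this restricts to an equivalence between $\mathrm{Geom}(\mathcal F,\mathsf{RT}(A',A))$ and the dense models in $\mathcal F$.
3. If $\mathcal E$ is a Grothendieck topos and $\mathcal F$ is a cocomplete topos, then $(F,C)$ is dense if and only if $F$ has a right adjoint. Consequently there is a Grothendieck topos $\mathcal M$, with a geometric morphism $\mathcal M\to\mathsf{RT}(A',A)$, that induces
$$\mathrm{Geom}(\mathcal F,\mathcal M)\simeq\mathrm{Geom}(\mathcal F,\mathsf{RT}(A',A))$$
for every cocomplete topos $\mathcal F$.

Say that a topos $\mathcal F$ has **unique constants** if any two generic functors $\mathbf{Set}\to\mathcal F$ are isomorphic.

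**Theorem B.** Let $(A',A)$ be an OPCA pair in $\mathbf{Set}$.

1. Suppose $\mathcal F$ has unique constants and $G:\mathbf{Set}\to\mathcal F$ is generic. Then $\mathrm{Geom}(\mathcal F,\mathsf{RT}(A',A))$ is equivalent to the poset of filters $C\le GA$ for which $(G,C)$ is dense.
2. Every cocomplete topos, and every relative realizability topos over $\mathbf{Set}$, has unique constants.
3. The topos $\mathcal M$ is $[\mathcal D,\mathbf{Set}]$, where $\mathcal D$ is the poset reflection of $A$ under
$$a\le_T b\iff \exists r\in A'\ (rb\le a).$$
The points of $\mathsf{RT}(A',A)$ correspond exactly to the ideals of $\mathcal D$.

Theorem B answers Stekelenburg's question over $\mathbf{Set}$ and extends Johnstone's theorem to ordered and relative realizability. It also answers the question of [HJP]: a tripos over $\mathbf{Set}$ whose topos is a Grothendieck topos is isomorphic to $\Delta$, so it is the canonical tripos of a locale. For the Kleene–Vesley topos, $\mathcal D$ is the poset of Turing degrees. Hence $\mathcal M$ is the Muchnik topos of [BS], and the points are the Turing ideals.

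**Theorem C.** If ZFC is consistent, each of the following statements is independent of GBC.

* **(U1)** For every topos $\mathcal F$ and every OPCA pair in $\mathbf{Set}$, all geometric morphisms $f:\mathcal F\to\mathsf{RT}(A',A)$ have isomorphic functors $f^*\nabla$.
* **(U2)** Triposes over $\mathbf{Set}$ with equivalent toposes are equivalent.

More precisely, it is consistent that every topos has unique constants, and this implies both statements. Both fail if $V=L[c]$ for a Cohen real $c$ over $L$.

Theorem A(1) contains the main theorem of [S1] and is a modest extension of it. The main advances are A(2), A(3), B and C.

## 2. Regular functors

Let $\mathcal E$ be regular; we use its internal regular logic. An *OPCA pair* consists of a poset $A$, a monotone partial application with downward closed domain, and a subobject $A'$ closed under application, subject to the following condition.

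Call $U\le A$ *admissible* if $U\cap A'$ is inhabited. For each applicative term $t(x_1,\dots,x_n)$ there must be an admissible $U$ whose elements realize $t$. Here $u$ realizes $t$ if $ux_1\cdots x_{n-1}$ is always defined, and $ux_1\cdots x_n$ is defined and $\le t(\vec x)$ whenever $t(\vec x)$ is defined.

For a regular functor $F$, a *filter* is a subobject $C\le FA$ that is upward closed, closed under application, and such that $C\cap FU$ is inhabited for every admissible $U$.

A *predicate* on $X\in\mathcal E$ is a subobject $Y\le A\times X$ that is downward closed in $A$. Write $Y\vdash Z$ if some admissible $U$ *tracks* it: whenever $u\in U$ and $(a,x)\in Y$, the value $ua$ is defined and $(ua,x)\in Z$. Fix an admissible $\mathsf P$ realizing $(x,y,z)\mapsto zxy$, and put
$$\top=A\times X,\qquad Y\wedge Z=\{(d,x)\mid \exists p\in\mathsf P\ \exists a,b\ (Y(a,x)\wedge Z(b,x)\wedge d\le pab)\}.$$
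The usual combinators for identity, composition, constants, pairing and projections show that $\vdash$ is a preorder with these finite meets.

Reindexing is pullback and $\exists_f$ is image. They are adjoint, because the same $U$ tracks $\exists_fY\vdash Z$ and $Y\vdash f^*Z$. The Frobenius and Beck–Chevalley laws hold as equalities of subobjects. So predicates interpret regular logic.

Let $\mathsf{RT}=\mathsf{RT}(A',A)$ be the category of partial equivalence relations and functional relations in this logic, and let $\nabla X=(X,=)$. We use the standard properties of this construction [F, vO]:

* $\mathsf{RT}$ is exact and $\nabla$ is lex;
* every object is a subquotient of some $\nabla X$;
* $\mathrm{Sub}(\nabla X)$ is the poset of predicates on $X$ up to equivalence, compatibly with regular logic.

The functor $\nabla$ is regular, since $\exists_e\top=\top$ for a regular epimorphism $e$.

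Let $\mathsf{Asm}$ be the full subcategory of subobjects of the objects $\nabla X$. Forgetting realizers turns a functional relation between such objects into the graph of a tracked arrow between their supports. So these are the usual assemblies, and for Heyting $\mathcal E$ we recover the categories of [S1].

Let $\mathring A\le\nabla A$ be the predicate $\{(b,a)\mid b\le a\}$. It is a filter: the three conditions are tracked by the identity, by unpairing followed by application, and by constant functions with values in $U$. Pulling $\mathring A$ back along $Y\to A$ and taking the image along $Y\to X$ returns the predicate $Y$. So, as in [S1], the subobject named by $Y$ is
$$\{x\in\nabla X\mid\exists a\in\mathring A\ \ (a,x)\in\nabla Y\}.\tag{1}$$

**Proof of A(1).** Given a model $(F,C)$, put
$$[Y]_C=\{x\in FX\mid\exists a\in C\ \ (a,x)\in FY\}.$$
Suppose $U$ tracks $Y\vdash Z$. Tracking is a regular sequent, so $F$ preserves it. Since $FU$ meets $C$ and $C$ is closed under application, $[Y]_C\le[Z]_C$.

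The operation $[-]_C$ commutes with reindexing and $\exists$ because $F$ is regular. It preserves $\top$ because $C$ is inhabited. It preserves $\wedge$ because it is monotone and $F\mathsf P$ meets $C$. Thus it preserves regular logic.

Interpreting functional relations by $[-]_C$ therefore defines a regular functor $F_C:\mathsf{Asm}\to\mathcal C$. When $\mathcal C$ is exact, taking quotients of the interpreted partial equivalence relations extends it to $\mathsf{RT}$. We have $F_C\nabla\cong F$, and $F_C\mathring A=C$ because $C$ is upward closed. This proves essential surjectivity.

Now let $H,H'$ be regular, and let $\alpha:H\nabla\to H'\nabla$ carry $H\mathring A$ into $H'\mathring A$. By (1), $\alpha_X$ carries $HS$ into $H'S$ for every $S\le\nabla X$. Applying this to partial equivalence relations gives components at all subquotients. Applying it to functional relations gives naturality. The extension is unique, since $H$ preserves regular epimorphisms and $H'$ preserves monomorphisms. ∎

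## 3. Geometric morphisms

If $\mathcal E$ is a topos, then $\mathsf{RT}$ is a topos [S1, §3]. Moreover $\nabla$ is a tripos, with generic predicate the membership relation on the object of downsets of $A$.

The injective objects of a topos are the retracts of power objects. So in the definition of a generic functor we may replace $PZ$ by an arbitrary injective object.

**Lemma 1.** Every tripos is generic. If $G$ is generic and $f^*$ is an inverse image functor, then $f^*G$ is generic.

*Proof.* Let $G$ be a tripos with generic predicate $T\le G\Sigma$, and let $Q$ be injective. Since $Q$ is a subquotient of some $GJ$, injectivity gives an epimorphism $GJ\to Q$. Taking fibres embeds $Q$ in $P(GJ)$, so $Q$ is a retract of $P(GJ)$. It therefore suffices to treat $P(GJ)$.

Let $t:G(\Sigma^J)\to P(GJ)$ be the transpose of $(G\,\mathrm{ev})^{-1}T$. An arrow $GI\to P(GJ)$ is a subobject of $G(I\times J)$, so it is classified by some $I\times J\to\Sigma$. If $\psi:I\to\Sigma^J$ is the transpose, the given arrow is $t\circ G\psi$.

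For the second claim, arrows $f^*GI\to PZ$ correspond naturally to arrows $GI\to f_*PZ$. The object $f_*PZ$ is injective because $f^*$ preserves monomorphisms. ∎

**Proof of A(2).** Put $H=F_C:\mathsf{RT}\to\mathcal F$. We must show that $H$ has a right adjoint exactly when $(F,C)$ is dense.

Suppose $H$ has a right adjoint $R$, with unit $\eta$. Then $F$ is generic by Lemma 1. For any $T\le F\Sigma$, the subobject $M=\eta^{-1}(RT)$ is the largest one with $HM\le T$.

Conversely, suppose $(F,C)$ is dense. For $S=(F\phi)^{-1}T\le FI$, put $S^\flat=(\nabla\phi)^{-1}M$. For $B\le\nabla I$ we have
$$HB\le S\iff H(\exists_{\nabla\phi}B)\le T\iff \exists_{\nabla\phi}B\le M\iff B\le S^\flat .\tag{2}$$
So $S^\flat$ does not depend on $\phi$. The map $S\mapsto S^\flat$ preserves finite meets, being a right adjoint, and it commutes with reindexing by its definition. Hence it preserves equivalence relations.

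Fix $Z$ and a witness $t:F\Sigma_Z\to PZ$ of genericity. Let $K$ be the kernel pair of $t$, and let $q:\nabla\Sigma_Z\to Q$ be the quotient by $K^\flat$. Since $HK^\flat\le K$, we have $t=\epsilon\circ Hq$ for some $\epsilon:HQ\to PZ$. We claim that
$$\mathsf{RT}(X,Q)\to\mathcal F(HX,PZ),\qquad g\mapsto\epsilon\circ Hg$$
is bijective for every $X$.

*Injectivity.* Suppose $\epsilon\circ Hg=\epsilon\circ Hh$, and let
$$B=\{(\sigma,\tau)\mid\exists x\in X\ (q\sigma=gx\wedge q\tau=hx)\}\le\nabla(\Sigma_Z\times\Sigma_Z).$$
Since $H$ is regular, $HB\le K$. By (2), $B\le K^\flat$. As $q$ is epic, $g=h$.

*Surjectivity.* Let $v:HX\to PZ$, and choose an epimorphism $p:B\to X$ with $B\le\nabla I$. Since $PZ$ is injective, $v\circ Hp$ extends to $FI$, and the extension has the form $t\circ F\phi$. Let $g$ be the restriction of $q\circ\nabla\phi$ to $B$, so that $\epsilon\circ Hg=v\circ Hp$. By the injectivity just proved, $g$ coequalizes the kernel pair of $p$. Thus $g=\bar g p$, and $\epsilon\circ H\bar g=v$ because $Hp$ is epic.

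So $\mathcal F(H-,PZ)$ is representable for every $Z$. Every $Z$ is an equalizer of two arrows $PZ\rightrightarrows P1$. Hence $\mathcal F(H-,Z)$ is an equalizer of representables and is representable. Therefore $H$ has a right adjoint. ∎

## 4. Rigidity of generic functors

Let $G:\mathbf{Set}\to\mathcal F$ be lex. Each $i\in I$ gives a *standard point* $Gi:1\to GI$. For $H\subseteq I$ we regard $GH$ as a subobject of $GI$. If $F$ is also lex, an arrow $GI\to FI$ is *standard* if it sends $Gi$ to $Fi$ for all $i$. Components of natural transformations are standard.

**Lemma 2.** Let $G$ be generic, with generic predicate $T\le G\Sigma$, and let $\kappa\ge|\Sigma|$ be infinite.

(a) $G\emptyset$ is initial.

(b) If $S\le GI$ contains all standard points, there is a colouring $c:I\to\kappa$ such that $GH\le S$ whenever $c$ is constant on $H$. In particular, if $|I|$ is regular and greater than $\kappa$, then $GH\le S$ for some $H$ with $|H|=|I|$.

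(c) For every lex $F:\mathbf{Set}\to\mathcal F$ and every nonempty set $X$, there is a standard arrow $GX\to FX$.

*Proof.* (a) There is only one map $\emptyset\to\Sigma$, so $G\emptyset$ has only one subobject.

(b) Write $S=(Gc)^{-1}T$ with $c:I\to\Sigma$. Suppose $c$ has constant value $\sigma$ on a nonempty set $H$. Since $S$ contains a standard point of $GH$, the point $G\sigma$ lies in $T$. The restriction of $Gc$ to $GH$ factors through that point, so $GH\le S$.

(c) Take a regular $\lambda>\kappa,|X|$ and a witness $t:G\Sigma'\to P(F\lambda)$ of genericity. For each $i\in\lambda$, the singleton $\{Fi\}:G1\to P(F\lambda)$ equals $t\circ G(\sigma_i)$ for some $\sigma_i\in\Sigma'$. So $t\circ G\sigma:G\lambda\to P(F\lambda)$ sends each $Gi$ to $\{Fi\}$.

By (b), it maps some $GH$ with $|H|=\lambda$ into the subobject of singletons. This gives $e:GH\to F\lambda$ with $e\circ Gi=Fi$ for all $i\in H$. Choose an injection $m:X\to H$ and a map $r:\lambda\to X$ with $rm=\mathrm{id}$. Then $Fr\circ e\circ Gm$ is standard. ∎

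Write $\mathbf{Set}_\lambda$ for the category of nonempty sets of size at most $\lambda$.

**Lemma 3.** Let $F,G:\mathbf{Set}\to\mathcal F$ be generic. Let $\kappa$ be as in Lemma 2 for both, and let $\lambda>\kappa$ be regular. There is at most one natural transformation $G\to F$ on $\mathbf{Set}_\lambda$, and any such transformation is invertible. The same holds on $\mathbf{Set}$.

*Proof.* Let $\alpha,\beta$ be two such transformations. By Lemma 2(c) there is a standard $e:F\lambda\to G\lambda$. The equations
$$\alpha_\lambda=\beta_\lambda,\qquad e\alpha_\lambda=\mathrm{id},\qquad\alpha_\lambda e=\mathrm{id}$$
hold on standard points. Apply Lemma 2(b) to the three equalizers and take a common refinement of the colourings. This gives $H\subseteq\lambda$ of size $\lambda$ such that the first two equations hold on $GH$ and the third holds on $FH$.

Let $m:H\to\lambda$ be the inclusion and $r$ a retraction. By naturality, $\alpha_H=\beta_H$, and $Gr\circ e\circ Fm$ is a two-sided inverse of $\alpha_H$. Every object of $\mathbf{Set}_\lambda$ is a retract of $H$, which proves the first claim. The second follows by varying $\lambda$ and using Lemma 2(a). ∎

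## 5. Proofs of A(3) and B

**Proof of A(3).** Suppose $F$ has a right adjoint. Then $F$ is generic, as witnessed by the counit. Given $T\le F\Sigma$, there is a largest $M\le A\times\Sigma$ with
$$FM\le\{(a,\sigma)\mid a\in C\Rightarrow\sigma\in T\}.$$
Since $C$ is upward closed, the downward closure of $M$ satisfies the same inequality. So $M$ is a predicate. A predicate $Y$ satisfies $[Y]_C\le T$ exactly when $Y\subseteq M$. Hence $(F,C)$ is dense.

Conversely, suppose $(F,C)$ is dense, so that $F$ is generic. Every arrow $\Delta_{\mathcal E}I\to\Sigma_Z$ factors as $\Delta_{\mathcal E}\psi$ followed by the counit $\Delta_{\mathcal E}\Gamma\Sigma_Z\to\Sigma_Z$. Hence $F\Delta_{\mathcal E}$ is generic. So is $\Delta_{\mathcal F}$. By Lemma 3, the canonical map $\Delta_{\mathcal F}\to F\Delta_{\mathcal E}$ is invertible.

Let $X=\coprod_{i\in I}X_i$, with its projection to $\Delta_{\mathcal E}I$. Since $F$ is lex, the arrow $FX\to F\Delta_{\mathcal E}I\cong\coprod_I1$ has fibres $FX_i$. Coproducts in $\mathcal F$ are stable under pullback, so $FX=\coprod_iFX_i$.

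Thus $F$ is regular and preserves coproducts, hence unions. It also preserves coequalizers, because the equivalence relation generated by a relation is a countable union of composites of that relation and its converse. A cocontinuous functor on a Grothendieck topos has a right adjoint. This proves the first assertion.

By A(2), $\mathrm{Geom}(\mathcal F,\mathsf{RT})$ is now equivalent to the category of pairs consisting of a geometric morphism $p:\mathcal F\to\mathcal E$ and a filter $C\le p^*A$. These are the models of a geometric theory: take a theory classified by $\mathcal E$, add a predicate symbol on $A$, and add the set of filter axioms. Every geometric theory has a Grothendieck topos classifying its models in cocomplete toposes [MM, Ch. X]. Let $\mathcal M$ be this topos. Its universal model gives the required morphism $\mathcal M\to\mathsf{RT}$. ∎

**Proof of B(1).** By unique constants, every dense model is isomorphic to one of the form $(G,C)$. By Lemma 3, the only endomorphism of $G$ is the identity. So the arrows between these models are the inclusions of filters. Now apply A(2). ∎

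**Proof of B(2).** Let $F:\mathbf{Set}\to\mathcal F$ be generic. If $\mathcal F$ is cocomplete, the canonical map $\Delta\to F$ is invertible by Lemma 3.

Let $\mathcal F=\mathsf{RT}(B',B)$. Its constant-objects functor $\nabla$ has a lex left adjoint $\mathrm D$, which forgets realizers [S1, §4.1]. By Lemma 1, $\mathrm DF:\mathbf{Set}\to\mathbf{Set}$ is generic. By the cocomplete case, $\mathrm DF\cong\mathrm{id}$. The transpose $F\to\nabla$ is a natural transformation between generic functors, so it is invertible by Lemma 3. ∎

**Proof of B(3).** The poset $\mathcal D$ has finite joins. Its least element is the class of the members of $A'$, and the join of $a$ and $b$ is $pab$ for a pairing combinator $p\in A'$.

A filter on $\Delta A$ in $\mathcal F$ is a monotone map $\gamma:A\to\mathrm{Sub}(1)$ such that $\gamma=1$ on $A'$ and $\gamma(a)\wedge\gamma(b)\le\gamma(ab)$ whenever $ab$ is defined. These are the conditions defining the characters of [S1].

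Such a $\gamma$ reverses $\le_T$, since $rb\le a$ with $r\in A'$ gives $\gamma(b)\le\gamma(rb)\le\gamma(a)$. It also satisfies $\gamma(pab)=\gamma(a)\wedge\gamma(b)$. Conversely, any map $\mathcal D\to\mathrm{Sub}(1)$ taking finite joins to meets gives a filter, because $a\le b$ implies $b\le_Ta$, and $ab\le_Tpab$.

So filters are the same as lex functors $\mathcal D^{op}\to\mathcal F$. By Diaconescu's theorem [MM, Ch. VII], these are classified by $[\mathcal D,\mathbf{Set}]$. For $\mathcal F=\mathbf{Set}$ they are the ideals of $\mathcal D$. ∎

## 6. Consistently, every topos has unique constants

Lemma 2(c) provides standard arrows between any two generic functors. The difficulty is to make them natural. For an infinite regular cardinal $\lambda$, consider the following partition property.

> **Cube$(\lambda)$.** There is a set $X$ such that, for every $\kappa<\lambda$ and every family of colourings $c_g:X\to\kappa$ indexed by the functions $g:X\to\lambda$, there are $I\subseteq X$ and $J\subseteq\lambda$, both of size $\lambda$, with this property: every $f:I\to J$ extends to some $g:X\to\lambda$ for which $c_g$ is constant on $I$.

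Let **(P)** be the first-order statement that Cube$(\lambda)$ holds for arbitrarily large regular $\lambda$.

**Proposition 4.** If (P) holds, every topos has unique constants.

*Proof.* Let $F,G:\mathbf{Set}\to\mathcal F$ be generic, and let $\kappa$ be as in Lemma 3. Take a regular $\lambda>\kappa$ and a set $X$ witnessing Cube$(\lambda)$. Choose standard arrows $e_X:GX\to FX$ and $e_\lambda:G\lambda\to F\lambda$.

For each $g:X\to\lambda$, the arrows $e_\lambda\circ Gg$ and $Fg\circ e_X$ agree on standard points. Let $c_g$ be the colouring that Lemma 2(b) gives for their equalizer. Take $I$ and $J$ from Cube$(\lambda)$.

The subobject $GI\cap e_X^{-1}(FI)$ contains all standard points of $GI$. So there is $H\subseteq I$ of size $\lambda$ such that $e_X$ restricts to an arrow $e:GH\to FI$. By the choice of $I$ and $J$, every $f:I\to\lambda$ with values in $J$ satisfies
$$e_\lambda\circ G(f|_H)=Ff\circ e.\tag{3}$$

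Apply (3) to two such maps whose equalizer is exactly $H$. Since $F$ preserves equalizers, $e$ factors through $FH$. From now on we write $e:GH\to FH$. Every map $H\to J$ extends to $I$, so (3) gives
$$e_\lambda\circ Gf=Ff\circ e\quad\text{for every } f:H\to\lambda\text{ with values in }J.$$

Fix an injection $m:H\to\lambda$ with values in $J$. For any $h:H\to H$,
$$Fm\circ Fh\circ e=e_\lambda\circ Gm\circ Gh=Fm\circ e\circ Gh.$$
Since $Fm$ is monic, $Fh\circ e=e\circ Gh$.

For each $K\in\mathbf{Set}_\lambda$, choose $s_K:K\to H$ and $r_K:H\to K$ with $r_Ks_K=\mathrm{id}$. Put $\alpha_K=Fr_K\circ e\circ Gs_K$. For $u:K\to K'$,
$$Fu\circ\alpha_K=Fr_{K'}\circ F(s_{K'}ur_K)\circ e\circ Gs_K=Fr_{K'}\circ e\circ G(s_{K'}u)=\alpha_{K'}\circ Gu .$$
So $\alpha$ is natural on $\mathbf{Set}_\lambda$.

By Lemma 3, these transformations are invertible, and they agree on their common domains as $\lambda$ varies. Together with Lemma 2(a), they give $G\cong F$. ∎

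We now force (P). The idea of obtaining an induced Ramsey property by adding many generic objects with closed forcing comes from Shelah [Sh].

For an infinite regular $\lambda$, put $\rho=2^\lambda$ and $\theta=(2^\rho)^+$. Let $\mathbb Q_\lambda$ be the poset of partial functions $\theta\times\theta^+\rightharpoonup\lambda$ of size at most $\rho$. It is closed under directed unions of at most $\rho$ conditions, so it adds no $\rho$-sequences of ordinals.

**Lemma 5.** $\mathbb Q_\lambda$ forces Cube$(\lambda)$, with witness $X=\theta$.

*Proof.* By the $\Delta$-system lemma, any $\theta$-indexed family of sets of size at most $\rho$ has a $\Delta$-subsystem with $\theta$ indices. There are at most $2^\rho<\theta$ functions from its root to $\lambda\cup\{*\}$, where $*$ is a new symbol. This gives:

$(\ast)$ Every $\theta$-indexed family of partial functions of size at most $\rho$, with values in $\lambda\cup\{*\}$, has a pairwise compatible subfamily with $\theta$ indices.

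For $y<\theta^+$, let $\dot g_y:\theta\to\lambda$ name the $y$-th column of the generic function. Suppose $\kappa<\lambda$ and $p$ forces that $(\dot c_g)_g$ is a family of $\kappa$-colourings. Write $\dot c_y$ for the colouring attached to $\dot g_y$. Let $Y\subseteq\theta^+$ be the set of columns not mentioned by $p$, so $|Y|=\theta^+$. We work in the ground model.

*Step 1: one coordinate.* Fix $x<\theta$ and $y\in Y$. We find a condition $s_{xy}\supseteq p$, undefined at $(x,y)$, and a function $k_{xy}:\lambda\to\kappa$, such that
$$s_{xy}\cup\{(x,y)\mapsto z\}\ \Vdash\ \dot c_y(x)=k_{xy}(z)\qquad\text{for all }z<\lambda.\tag{4}$$
Proceed by recursion on $z$. At stage $z$, take the union of $p$ and the earlier stages, and give $(x,y)$ the value $z$. Extend this condition to decide $\dot c_y(x)$, then delete the coordinate $(x,y)$. Let $s_{xy}$ be the union of the resulting chain. Put $t_{xy}=s_{xy}\cup\{(x,y)\mapsto *\}$.

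*Step 2: one column.* Fix $y\in Y$. There are at most $\rho$ possibilities for $k_{xy}$. By $(\ast)$, there are $I_y\subseteq\theta$ of size $\lambda$ and a function $k_y$ such that the $t_{xy}$ for $x\in I_y$ are pairwise compatible and all have $k_{xy}=k_y$. Let $t_y=\bigcup_{x\in I_y}t_{xy}$. It has size at most $\rho$.

*Step 3: many columns.* Since $\theta^\lambda=\theta$, there are $\theta^+$ columns $y$ with the same pair $(I_y,k_y)=(I,k)$. Choose $J\subseteq\lambda$ of size $\lambda$ on which $k$ is constant. As $|J^I|=\rho$, $(\ast)$ gives distinct such columns $y_f$, one for each $f:I\to J$, with the $t_{y_f}$ pairwise compatible.

Their union takes the value $*$ exactly at the points $(x,y_f)$ with $x\in I$. Replace that value by $f(x)$. The result is a condition $q\supseteq p$. By (4), for every $f:I\to J$ it forces
$$\dot g_{y_f}|_I=f\qquad\text{and}\qquad\dot c_{y_f}(x)=k(f(x))\ \text{ for all }x\in I.$$
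Since $k$ is constant on $J$, it forces $\dot c_{y_f}$ to be constant on $I$. The forcing adds no functions $I\to J$ and keeps $\lambda$ regular. So $q$ forces that $I$ and $J$ are as required. ∎

**Proposition 6.** If ZFC is consistent, so is ZFC + (P).

*Proof.* We use the following standard facts about an $\mathrm{Ord}$-length iteration $(\mathbb P_\alpha)$ of set forcings with inverse limits at all limit ordinals [Je, Ch. 21; R]. If all iterands from stage $\alpha$ on are forced to be ${\le}\nu$-directed closed, then the tail forcing is ${\le}\nu$-closed over the $\mathbb P_\alpha$-extension. If this happens eventually for every $\nu$, the class iteration preserves ZFC.

Define such an iteration recursively, together with cardinals $\lambda_\alpha$ and $\nu_\alpha$:

* $\lambda_\alpha$ is the least infinite successor cardinal above $\alpha$, $|\mathbb P_\alpha|$ and all $\nu_\beta$ with $\beta<\alpha$. It remains regular after forcing with $\mathbb P_\alpha$.
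* $\mathbb P_{\alpha+1}=\mathbb P_\alpha*\dot{\mathbb Q}_{\lambda_\alpha}$. Write $\dot\theta_\alpha$ for the cardinal $\theta$ of this iterand.
* $\nu_\alpha$ is the least cardinal above $|\mathbb P_{\alpha+1}|$ that $\mathbb P_{\alpha+1}$ forces to be at least $2^{\dot\theta_\alpha}$.

By Lemma 5, Cube$(\lambda_\alpha)$ holds in the $\mathbb P_{\alpha+1}$-extension. The tail is ${\le}\nu_\alpha$-closed. So it adds no functions $\theta_\alpha\to\lambda_\alpha$ and no families of colourings indexed by them, and it keeps $\lambda_\alpha$ regular. Hence Cube$(\lambda_\alpha)$ holds in the final model for every $\alpha$. ∎

By conservativity, GBC + (P) is consistent as well. Every tripos and every functor $f^*\nabla$ is generic, by Lemma 1. So Proposition 4 shows that (U1) and (U2) hold under (P). This proves the first half of Theorem C.

## 7. A counterexample from one Cohen real

Starting from a measurable cardinal, Woodin forced the existence of distinct normal ultrafilters with the same ultrapower, by flipping bits of a generic object [G, §3.1]. We adapt the bit-flipping idea to ultrafilters on $\omega$, where no large cardinal is needed.

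For an ultrafilter $U$ on $\omega$, let $\mathcal S_U$ be the filter quotient $\mathbf{Set}^\omega/U$. Its objects are sequences of sets. Its arrows are sequences of functions defined for $U$-almost all $n$, modulo agreement for $U$-almost all $n$. It is a topos, with structure computed coordinatewise [MM, V.9].

The constant-sequence functor $G_U:\mathbf{Set}\to\mathcal S_U$ is a tripos. Indeed, $(X_n)_n$ embeds in $G_U(\bigcup_nX_n)$, and a generic predicate on $\Sigma=\mathcal P(\omega)$ is given by $T_n=\{\sigma\mid n\in\sigma\}$.

Assume $V=L[c]$, where $c\in2^\omega$ is Cohen generic over $L$. Then CH holds. We identify subsets of $\omega$ with their characteristic sequences, and write $=^*$ for agreement at all but finitely many $n$.

### An involution on sequences

Let $c_n$ be $c$ with its $n$-th bit flipped. Each $c_n$ is generic over $L$, and $L[c_n]=V$. For an $\omega$-sequence of sets $x$, take the $L$-least name $\dot x$ with $\dot x^{c}=x$, and put
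$$x^\dagger(n)=\dot x^{c_n}(n).$$
If $\dot x^{c_n}$ is not an $\omega$-sequence, put $x^\dagger(n)=\emptyset$.

Any true statement about the $c$-values of finitely many names is forced by a finite part of $c$. That part is contained in $c_n$ for all large $n$. So the statement also holds of the $c_n$-values for all large $n$. This has the following consequences.

**(i)** Any other name for $x$ gives the same $x^\dagger$ up to $=^*$. In particular, $x^\dagger=^*x$ for $x\in L$, and $c^\dagger=^*\omega\setminus c$.

**(ii)** For a formula $\varphi$ and sequences $\vec x$,
$$\{n\mid\varphi(\vec x(n))\}^\dagger=^*\{n\mid\varphi(\vec x^{\,\dagger}(n))\}.$$
To see this, let $a=\{n\mid\varphi(\vec x(n))\}$ and transfer the statement $\forall n\,(n\in a\leftrightarrow\varphi(\vec x(n)))$.

**(iii)** $x^{\dagger\dagger}=^*x$. To see this, take a name $\dot y$ whose value at any generic $d$ is the sequence $n\mapsto\dot x^{d_n}(n)$, with the same default value. It names $x^\dagger$, and $\dot y^{c_n}(n)=\dot x^c(n)$ for all $n$.

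So $\dagger$ induces an involutive automorphism of $\mathcal P(\omega)/\mathrm{fin}$. If $U$ is a nonprincipal ultrafilter, then so is $U^\dagger=\{a\mid a^\dagger\in U\}$.

Apply (ii) to the formulas expressing equality, being a function between two sets, identity and composition. This shows that $\dagger$ defines functors in both directions between $\mathcal S_{U^\dagger}$ and $\mathcal S_U$. By (iii) they are quasi-inverse, so
$$\mathcal S_{U^\dagger}\simeq\mathcal S_U.\tag{5}$$

### Choosing the ultrafilter

For $\pi:\omega\to\omega$, write $\pi_*U=\{s\mid\pi^{-1}s\in U\}$.

**Lemma 7.** There is a nonprincipal ultrafilter $U$ with $U^\dagger\ne\pi_*U$ for every $\pi:\omega\to\omega$.

*Proof.* We first show that for every infinite $a\subseteq\omega$ and every $\pi$ there is $s\subseteq\omega$ such that
$$b=\{n\in a\cap s^\dagger\mid\pi(n)\notin s\}$$
is infinite.

If $\pi(n)=n$ for infinitely many $n\in a$, then either $s=c$ or $s=\omega\setminus c$ works, since $\dagger$ exchanges these sets up to $=^*$. If $\pi$ has constant value $m$ on an infinite subset of $a$, take $s=\omega\setminus\{m\}$.

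Otherwise, for every $m$ there is $n\in a$ such that $n$ and $\pi(n)$ are distinct and both exceed $m$. Some condition $p\subseteq c$ forces this about names $\dot a,\dot\pi$. In $L$, list the extensions of $p$ as $(p_i)_{i<\omega}$, each occurring infinitely often. Recursively choose $q_i\supseteq p_i$ and distinct numbers $n_i,n_i'$, larger than all numbers chosen earlier, such that
$$q_i\Vdash n_i\in\dot a\ \wedge\ \dot\pi(n_i)=n_i'.$$
Put $s=\{n_i\mid i<\omega\}$. Then $s\in L$, so $s^\dagger=^*s$, and no $n_i'$ lies in $s$. By genericity, infinitely many $q_i$ are contained in $c$. Hence $b$ is infinite.

Any nonprincipal ultrafilter $U$ containing $b$ has $s\in U^\dagger$ and $s\notin\pi_*U$.

By CH, enumerate $\omega^\omega$ as $(\pi_\alpha)_{\alpha<\omega_1}$. At stage $\alpha$, take an infinite set $a$ almost contained in all earlier $b_\beta$, and obtain $b_\alpha\subseteq a$ from $\pi_\alpha$ as above. Any nonprincipal ultrafilter containing the almost decreasing sequence $(b_\alpha)$ works. ∎

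Fix such a $U$, and put $U_0=U$ and $U_1=U^\dagger$.

### Failure of (U2)

By (5), the triposes $G_{U_0}$ and $G_{U_1}$ have equivalent toposes. Suppose some equivalence $E:\mathcal S_{U_1}\to\mathcal S_{U_0}$ satisfies $EG_{U_1}\cong G_{U_0}$.

The point $(n)_n$ of $G_{U_1}\omega$ lies in $G_{U_1}s$ exactly when $s\in U_1$. Its image is a point $(\pi(n))_n$ of $G_{U_0}\omega$, which lies in $G_{U_0}s$ exactly when $\pi^{-1}s\in U_0$. Hence $U_1=\pi_*U_0$, contradicting Lemma 7. So the two triposes are not equivalent.

### Failure of (U1)

Let $A=\mathcal P(\omega)\times\mathcal P(\omega)$, ordered by inclusion, with binary meet as application. Let $A'=U_0\times U_1$. This is an OPCA pair, since the top element realizes every term.

For $i=0,1$, the sets
$$C^i_n=\{(a_0,a_1)\in A\mid n\in a_i\}$$
form a filter $C^i\le G_{U_i}A$. Let $Y$ be a predicate on $\Sigma=\mathcal P(\omega)$. Then $[Y]_{C^i}\le T$ holds exactly when there is $u\in U_i$ with $u\cap a_i\subseteq\sigma$ for all $(a,\sigma)\in Y$. This says precisely that $Y\vdash M^i$, where
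$$M^i=\{(a,\sigma)\mid a_i\subseteq\sigma\}.$$

So $(G_{U_i},C^i)$ is dense. By A(2), there are geometric morphisms $f_i:\mathcal S_{U_i}\to\mathsf{RT}(A',A)$ with $f_i^*\nabla\cong G_{U_i}$. Transport $f_1$ along (5). We obtain two geometric morphisms $\mathcal S_{U_0}\to\mathsf{RT}(A',A)$ whose functors $f^*\nabla$ are not isomorphic, because the two triposes are not equivalent.

This completes the proof of Theorem C. ∎

We do not know whether (U1) and (U2) hold in $L$.
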